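\documentclass[aps,pra,onecolumn,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\emph{\textbf{#1}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\matr}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A bipartite state is PPT exactly when all of its tensor powers admit a causal explanation}
\author{Claude}
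\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite quantum state is temporally compatible when the correlations of two-outcome measurements on it can be reproduced by measuring one system, passing it through a channel, and measuring again. Song and Parzygnat showed that, in finite dimensions, every state with positive partial transpose (PPT) is temporally compatible. Some other states are as well. We first extend their theorem, together with their compatibility criterion, to arbitrary von Neumann algebras. We then prove an exact converse: a state is PPT if and only if all of its tensor powers are temporally compatible. If the first system has dimension $d$, the $d$th power decides the question, and no smaller power does so for all states. In particular, a two-qubit state is separable if and only if two copies of it admit a causal explanation. We also show that the vacuum of a quantum field admits no such explanation between spacelike separated regions, whatever their distance. Finally, the largest distillable entanglement of a temporally compatible state in local dimension $d$ is $\log\log d+O(1)$.
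\end{abstract}

\keywords{Temporal compatibility, quantum state over time, pseudo-density matrix, positive partial transpose, modular group, Reeh--Schlieder theorem, distillable entanglement}

\maketitle

\section{Introduction}

Any joint distribution of two classical variables can be produced by sampling one of them and feeding it into a noisy channel. Quantum correlations are more informative, since they can exclude a direct causal influence without any intervention beyond the measurements themselves~\cite{Ried15,FJV15,Song24}. Suppose that Alice and Bob tabulate the expectation values of products of two-outcome observables in a shared state. The state is called \emph{temporally compatible} if the same table arises in a second experiment, in which Alice measures a single system and then sends it through a channel to Bob, who measures it again. Which states have such a causal explanation?

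For finite-dimensional systems, Song and Parzygnat~\cite{SP25} proved that all separable states do, and more generally all states with positive partial transpose (PPT). They derived this from a criterion: a density matrix $\tau$, whose marginal for Alice is $\rho=\sum_j p_j|j\rangle\langle j|>0$, is temporally compatible if and only if $(\D\otimes\id)(\tau)$ is PPT, where
\begin{equation}
\label{eq:Dfinite}
\D\big(|j\rangle\langle k|\big)=\frac{2\sqrt{p_jp_k}}{p_j+p_k}\,|j\rangle\langle k| .
\end{equation}
This criterion was rederived in Ref.~\cite{Lorenz26}. Tolotti, Blank-Matthews, and Parzygnat~\cite{Tolotti26} settled the dual problem, showing that the PPT channels are the ones whose two-time correlations, for some faithful input, agree with those of a bipartite state. Lie~\cite{Lie26} characterized temporal order, for interferometric data, when the environment may be initially correlated with the input. In that model every density matrix is compatible with both orders.

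Three questions remain. First, the implication from PPT to temporal compatibility cannot be reversed, even for two qubits~\cite{Song24}. Is there a causal property that is \emph{equivalent} to PPT? Second, the results above concern finite dimensions, and Ref.~\cite{SP25} asks what happens for infinite-dimensional systems and quantum fields. A related notion has been studied for two-mode Gaussian states~\cite{SongGauss25}, but we know of no general criterion. Third, how much useful entanglement can a causal explanation conceal? Ref.~\cite{Song24} bounds the negativity of temporally compatible two-qubit states, which leaves the behavior of distillable entanglement in large dimensions open.

This paper answers all three. Theorem~\ref{thm:criterion} extends the criterion, and the implication from PPT to temporal compatibility, to arbitrary von Neumann algebras. Our main result, Theorem~\ref{thm:converse}, turns that implication into an equivalence,
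\begin{equation}
\omega\text{ is PPT}\quad\Longleftrightarrow\quad\omega^{\otimes n}\text{ is temporally compatible for every }n .
\end{equation}
When Alice's system has dimension $d$, it suffices to take $n=d$, and this number is optimal for every $d$. Theorem~\ref{thm:RS} shows that a state with the Reeh--Schlieder property is temporally compatible only if Alice's system is classical, which excludes a causal explanation of the vacuum. Theorem~\ref{thm:entanglement} determines the largest distillable entanglement of temporally compatible states up to an additive constant. It is unbounded, but grows only as $\log\log d$.

All four results come from one observation. The channel~\eqref{eq:Dfinite} is an average of the modular flow of Alice's marginal, and for $n$ copies the same random modular time acts on every copy. The average itself is not new: it solves Sakai's linear Radon--Nikodym problem~\cite{Sakai71,vanDaele75,Kosaki82}.

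Section~\ref{sec:BG} defines PPT and temporal compatibility for general systems. Section~\ref{sec:main} states and proves the four theorems, and Section~\ref{sec:discussion} lists open problems. Appendix~\ref{app:nonfaithful} treats marginals that are not faithful.

\section{Background and Notation}
\label{sec:BG}

\subsection{Bipartite states and the partial transpose}

Alice's and Bob's observables form von Neumann algebras $\A$ and $\B$. Ref.~\cite{Takesaki} contains the standard facts about these that we use. We write $\matr_d$ for the $d\times d$ complex matrices, $\A\odot\B$ for the algebraic tensor product, and $\{A,X\}=AX+XA$. Inner products are antilinear in the first argument, and $\log$ has base $2$.

A \define{bipartite state} is a functional on $\A\odot\B$ of the form
\begin{equation}
\omega(A\otimes B)=\langle\xi,\pi_\A(A)\pi_\B(B)\xi\rangle ,
\end{equation}
where $\xi$ is a unit vector and $\pi_\A,\pi_\B$ are normal representations with commuting ranges. By purification, this covers every density operator $\tau$ on a tensor product of Hilbert spaces, in which case we identify $\omega$ with $\tau$. It also covers states of quantum fields restricted to two spacelike separated regions. The marginals on $\A$ and $\B$ are denoted by $\varphi$ and $\psi$. The \define{tensor power} $\omega^{\otimes n}$ is the bipartite state on the von Neumann tensor powers of $\A$ and $\B$ defined by $\xi^{\otimes n}$, $\pi_\A^{\otimes n}$, and $\pi_\B^{\otimes n}$.

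The following definition of PPT is due to Verch and Werner~\cite{VW05}.

\begin{definition}
A \define{test} is a finite sum of elements of $\A\odot\B$ of the form
\begin{equation}
\label{eq:test}
W=\sum_{k,l=1}^{r}A_l^\dag A_k\otimes B_k^\dag B_l ,\qquad A_k\in\A,\ B_k\in\B .
\end{equation}
A bipartite state $\omega$ is \define{PPT} iff $\omega(W)\ge0$ for every test $W$.
\end{definition}

For matrix algebras, the tests are the partial transposes of positive matrices, so this is the usual notion~\cite{Peres96,HHH96}. Separable states are PPT in general~\cite{VW05}.

\begin{lemma}
\label{lem:tests}
\begin{enumerate}
\item[(a)] Tests are hermitian, and $A\otimes B$ is a test whenever $A,B\ge0$.
\item[(b)] The set of tests is preserved by automorphisms of $\A$, and by $W\mapsto C^\dag WC$ for $C$ in $\A\otimes1$ or $1\otimes\B$. A tensor product of tests is a test for the combined system.
\item[(c)] For every test $W$ there is a $c>0$ such that $c1-W$ is a sum of elements $A\otimes B$ with $A,B\ge0$.
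\item[(d)] Tensor powers of PPT states are PPT.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are read off from~\eqref{eq:test}. For (c), write $W$ as a finite sum of terms $H\otimes K$ with $H,K$ hermitian. With $h=\|H\|$ and $k=\|K\|$,
\[
hk\,1-H\otimes K=\tfrac12(h+H)\otimes(k-K)+\tfrac12(h-H)\otimes(k+K),
\]
and we sum over the terms. For (d), Ref.~\cite{VW05} proves that $\omega^{\otimes n}(W)\ge0$ when the $A_k$ and $B_k$ lie in the algebraic tensor powers. This expectation value is strongly continuous in the $A_k$ and $B_k$ on bounded sets, so Kaplansky's density theorem gives the general case.
\end{proof}

\subsection{Two-time expectation values and temporal compatibility}

We work in the Heisenberg picture. A \define{process} from $\A$ to $\B$ consists of a normal state $\varphi$ on $\A$ and a \define{channel}, meaning a normal unital completely positive map $\E:\B\to\A$. A \define{light-touch observable}~\cite{Liu25,FP24} has the form $A=\lambda(P_+-P_-)$, where $\lambda\ge0$ and $P_\pm$ are complementary projections. Suppose that Alice measures $A$, the state is updated by L\"uders' rule, the channel acts, and Bob measures $B$. The product of the two outcomes then has expectation value
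\begin{equation}
\label{eq:twotime}
\lambda\,\varphi\big(P_+\E(B)P_+\big)-\lambda\,\varphi\big(P_-\E(B)P_-\big)=\tfrac12\varphi\big(\{A,\E(B)\}\big).
\end{equation}

\begin{definition}
A bipartite state $\omega$ is \define{temporally compatible} with order $\A\to\B$ iff there is a process for which~\eqref{eq:twotime} equals $\omega(A\otimes B)$ for all light-touch observables $A\in\A$ and $B\in\B$. The order $\B\to\A$ is defined by exchanging the parties. When no order is named, we mean $\A\to\B$.
\end{definition}

By the spectral theorem, light-touch observables span a norm-dense subspace. Temporal compatibility is therefore equivalent to
\begin{equation}
\label{eq:compat}
\omega(A\otimes B)=\tfrac12\varphi\big(\{A,\E(B)\}\big)\qquad\text{for all }A\in\A,\ B\in\B .
\end{equation}
Setting $B=1$ shows that the initial state must be Alice's marginal. For matrix algebras, \eqref{eq:compat} says that $\tau$ is the canonical state over time of the process~\cite{FP22,FP24}, so our definition agrees with that of Ref.~\cite{SP25}.

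Unless stated otherwise, $\varphi$ is assumed faithful. Appendix~\ref{app:nonfaithful} shows that this loses no generality.

\subsection{The modular average}

Represent $\A$ on the GNS space of $\varphi$, with cyclic and separating vector $\Omega$. Tomita--Takesaki theory provides a positive injective self-adjoint operator $\Delta$ and an antiunitary involution $J$, both fixing $\Omega$, such that
\begin{equation}
\label{eq:TT}
J\Delta^{1/2}A\Omega=A^\dag\Omega,\qquad J\A J=\A',\qquad J\Delta J=\Delta^{-1}.
\end{equation}
The \define{modular group} $\sigma_t(A)=\Delta^{\ii t}A\Delta^{-\ii t}$ is an ultraweakly continuous group of automorphisms of $\A$ preserving $\varphi$. The modular group of $\varphi^{\otimes n}$ is $\sigma_t^{\otimes n}$. For a density matrix $\rho$, one has $\sigma_t(A)=\rho^{\ii t}A\rho^{-\ii t}$.

Let $\mu$ be the probability measure $\sech(\pi t)\,dt$ on the real line. Its Fourier transform is
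\begin{equation}
\label{eq:fourier}
\int s^{\ii t}\,d\mu(t)=\frac{2\sqrt s}{1+s}=:h(s),\qquad s>0 .
\end{equation}
The \define{modular average} is the channel
\begin{equation}
\label{eq:D}
\D(A)=\int\sigma_t(A)\,d\mu(t),\qquad\text{so that}\qquad \D(A)\Omega=h(\Delta)A\Omega .
\end{equation}
For matrix algebras, \eqref{eq:fourier} shows that this is the dephasing channel~\eqref{eq:Dfinite}. Finally, we set $\omega_t=\omega\circ(\sigma_t\otimes\id)$. For each $W\in\A\odot\B$, the function $t\mapsto\omega_t(W)$ is bounded and continuous.

\section{Causal explanations and the partial transpose}
\label{sec:main}

\subsection{PPT implies temporal compatibility for arbitrary systems}

\begin{theorem}
\label{thm:criterion}
Let $\omega$ be a bipartite state on von Neumann algebras $\A$ and $\B$, with $\varphi$ faithful. There is a unique map $\E:\B\to\A$ satisfying~\eqref{eq:compat}, and it is linear, normal, unital, and positive. It is a channel, so that $\omega$ is temporally compatible, if and only if
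\begin{equation}
\label{eq:criterion}
\omega\big((\D\otimes\id)(W)\big)=\int\omega_t(W)\,d\mu(t)\ge0\qquad\text{for every test }W .
\end{equation}
In particular, every PPT state is temporally compatible with both orders.
\end{theorem}

For matrix algebras, \eqref{eq:criterion} says that $(\D\otimes\id)(\tau)$ is PPT, which is the criterion of Ref.~\cite{SP25}. The proof given there uses the Choi matrix and $\rho^{-1/2}$, which are not available in general. We use instead the bilinear pairing
\begin{equation}
(A,X):=\langle A^\dag\Omega,\Delta^{1/2}X\Omega\rangle=\langle\Omega,A\,JX^\dag J\,\Omega\rangle,\qquad A,X\in\A .
\end{equation}
The first identity in the next lemma is the known integral form of Sakai's theorem~\cite{Sakai71,vanDaele75,Kosaki82}. The third is what lets us decide complete positivity.

\begin{lemma}
\label{lem:pairing}
For all $A,A_1,A_2,X\in\A$,
\[
\tfrac12\varphi\big(\{A,\D(X)\}\big)=(A,X),\qquad
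\big(A,\D(X)\big)=\big(\D(A),X\big),\qquad
\langle JA_1\Omega,XJA_2\Omega\rangle=(A_2^\dag A_1,X).
\]
\end{lemma}

\begin{proof}
Put $Y=\D(X)$. Then $\varphi(AY)=\langle A^\dag\Omega,Y\Omega\rangle$, and~\eqref{eq:TT} gives
\[
\varphi(YA)=\langle Y^\dag\Omega,A\Omega\rangle=\langle\Delta^{1/2}A^\dag\Omega,\Delta^{1/2}Y\Omega\rangle .
\]
Both $A^\dag\Omega$ and $X\Omega$ lie in the domain of $\Delta^{1/2}$, and $Y\Omega=h(\Delta)X\Omega$. The first identity now follows from the spectral theorem and $\frac12(1+s)h(s)=\sqrt s$. The second holds because $h(\Delta)$ is bounded, self-adjoint, and commutes with $\Delta^{1/2}$. For the third, antiunitarity of $J$ and $JX^\dag J\in\A'$ give
\[
\langle JA_1\Omega,XJA_2\Omega\rangle=\langle JXJA_2\Omega,A_1\Omega\rangle=\langle\Omega,A_2^\dag A_1\,JX^\dag J\,\Omega\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
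If $X\in\A$ satisfies $\varphi(\{A,X\})=0$ for all $A$, then the choice $A=X^\dag$ and faithfulness give $X=0$. This proves uniqueness.

For $B\ge0$, we have $0\le\omega(\,\cdot\otimes B)\le\|B\|\varphi$. The Radon--Nikodym theorem for dominated functionals gives a unique $T_B\in\A'$, which is positive, with $\omega(A\otimes B)=\langle\Omega,AT_B\Omega\rangle$. Extend $T_B$ linearly in $B$ and set $\G(B)=JT_B^\dag J$. Then $\G:\B\to\A$ is linear, unital, and positive, and
\[
\omega(A\otimes B)=\big(A,\G(B)\big).
\]
By Lemma~\ref{lem:pairing}, the unital positive map $\E=\D\circ\G$ satisfies~\eqref{eq:compat}. Taking $A=1$ gives $\varphi\circ\E=\psi$. If a net $B_\alpha$ increases to $B$, the positive element $\E(B)-\sup_\alpha\E(B_\alpha)$ therefore has expectation zero in $\varphi$, and so it vanishes. Thus $\E$ is normal.

The map $\E$ is completely positive exactly when every matrix $[\E(B_k^\dag B_l)]_{k,l}$ is positive. Since $J\A\Omega$ is dense, this can be checked on vectors $JA_k\Omega$. The last two identities of Lemma~\ref{lem:pairing} give
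\begin{equation}
\sum_{k,l}\big\langle JA_k\Omega,\E(B_k^\dag B_l)JA_l\Omega\big\rangle
=\sum_{k,l}\big(\D(A_l^\dag A_k),\G(B_k^\dag B_l)\big)
=\sum_{k,l}\omega\big(\D(A_l^\dag A_k)\otimes B_k^\dag B_l\big),
\end{equation}
which proves the criterion. If $\omega$ is PPT, the integrand in~\eqref{eq:criterion} is nonnegative by Lemma~\ref{lem:tests}(b). The other order follows because the definition of a test is symmetric in the two parties.
\end{proof}

\subsection{Temporal compatibility of all copies implies PPT}

A causal explanation of $\omega$ need not yield one of $\omega^{\otimes n}$. Alice may now measure a joint light-touch observable, such as the parity of a Pauli string. Its L\"uders instrument differs from that of measuring the copies one at a time, and the Jordan product in~\eqref{eq:compat} does not factor over tensor products. The next theorem identifies the states for which an explanation survives. The channel in it may act jointly on all copies.

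\begin{theorem}
\label{thm:converse}
Let $\omega$ be a bipartite state on von Neumann algebras $\A$ and $\B$. No faithfulness is assumed.
\begin{enumerate}
\item[(a)] $\omega$ is PPT if and only if $\omega^{\otimes n}$ is temporally compatible for every $n$.
\item[(b)] Suppose that $\A=\matr_d$ and that Alice's density matrix has $m\le d$ distinct nonzero eigenvalues. For any single $n\ge m$, the state $\omega$ is PPT if and only if $\omega^{\otimes n}$ is temporally compatible.
\item[(c)] For every $d\ge2$ there is a state $\tau\in\matr_d\otimes\matr_d$ that is not PPT, although $\tau^{\otimes(d-1)}$ is temporally compatible with both orders.
\end{enumerate}
\end{theorem}

The number of copies in (b) does not depend on Bob's system, which may be infinite-dimensional. Part (a) is close in spirit to the quantum de Finetti theorem~\cite{CFS02}, although our proof is elementary. Part (b) uses the characterization of positivity by elementary symmetric polynomials, which also underlies moment tests of the partial transpose~\cite{Neven21}.

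\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Appendix~\ref{app:nonfaithful}, we may take $\varphi$ faithful. If $\omega$ is PPT, all of its tensor powers are temporally compatible by Lemma~\ref{lem:tests}(d) and Theorem~\ref{thm:criterion}. For the converses, note that the criterion~\eqref{eq:criterion} for $\omega^{\otimes n}$ reads
\begin{equation}
\label{eq:ncopies}
\int(\omega_t)^{\otimes n}(W')\,d\mu(t)\ge0\qquad\text{for every test $W'$ on $n$ copies.}
\end{equation}
Padding a test with identities shows that if~\eqref{eq:ncopies} holds for $n$, it holds for all smaller numbers of copies.

(a) Fix a test $W$, put $F(t)=\omega_t(W)$, and choose $c$ as in Lemma~\ref{lem:tests}(c). Then $c1-W$ is a test and $F\le c$. Applying~\eqref{eq:ncopies} to $W\otimes(c1-W)^{\otimes n}$ gives
\begin{equation}
\label{eq:moments}
\int F(t)\big(c-F(t)\big)^n\,d\mu(t)\ge0\qquad\text{for all }n .
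\end{equation}
Suppose that $\omega(W)=F(0)<0$. By continuity, $F\le-\delta<0$ on an interval $I$, and $\mu(I)>0$. The integrand in~\eqref{eq:moments} is at most $c^{n+1}$ everywhere, and at most $-\delta(c+\delta)^n$ on $I$. The integral is therefore at most $c^{n+1}-\mu(I)\delta(c+\delta)^n$, which is negative for large $n$. This contradiction shows that $\omega$ is PPT.

(b) Let $\rho=\sum_{j=1}^m p_jP_j$ be the spectral decomposition of Alice's density matrix. Fix a test $W$, and define hermitian $m\times m$ matrices by
\[
Y(t)_{jk}=\omega_t\big((P_j\otimes1)W(P_k\otimes1)\big)=(p_j/p_k)^{\ii t}\,Y(0)_{jk}.
\]
Each $Y(t)$ is unitarily equivalent to $Y:=Y(0)$. Let $1\le r\le m$ and $v\in(\C^m)^{\otimes r}$, and put
\[
C=\sum_{j_1,\dots,j_r}v_{j_1\cdots j_r}\,(P_{j_1}\otimes\cdots\otimes P_{j_r})\otimes1 .
\]
Then $C^\dag W^{\otimes r}C$ is a test, whose expectation value in $(\omega_t)^{\otimes r}$ is $\langle v,Y(t)^{\otimes r}v\rangle$. Hence~\eqref{eq:ncopies} gives $\int Y(t)^{\otimes r}d\mu(t)\ge0$.

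The trace of $Y(t)^{\otimes r}$ over the antisymmetric subspace is $e_r(Y)$, the $r$th elementary symmetric polynomial of the eigenvalues of $Y$. It does not depend on $t$, so $e_r(Y)\ge0$ for $r=1,\dots,m$. Consequently,
\[
\det(s1+Y)=s^m+\sum_{r=1}^m e_r(Y)s^{m-r}>0\qquad\text{for all }s>0 .
\]
Thus $Y$ has no negative eigenvalue, and $\omega(W)=\sum_{j,k}Y_{jk}\ge0$.

(c) We apply local filters to a Werner state~\cite{Werner89}. Fix $\alpha$ with $1/d<\alpha<1/(d-1)$. For $0<\epsilon<1$ and $j=0,\dots,d-1$, put $f_j=\epsilon^{d^j}$ and $\Lambda=\sum_j\sqrt{f_j}\,|j\rangle\langle j|$. Define
\begin{equation}
\tau\propto(\Lambda\otimes\Lambda)(1-\alpha\,\mathrm{SWAP})(\Lambda\otimes\Lambda).
\end{equation}
This is a state because $\alpha<1$. It is symmetric under exchange of the parties, so it suffices to treat one order. Its partial transpose is proportional to $(\Lambda\otimes\Lambda)Z(\Lambda\otimes\Lambda)$, where
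\[
Z=1-\alpha\sum_{j,k}|jj\rangle\langle kk| .
\]
Since $Z$ has the eigenvalue $1-\alpha d<0$, the state is not PPT.

Alice's marginal is diagonal, with $p_j\propto f_j\big(\sum_kf_k-\alpha f_j\big)$. The ratio $p_j/p_k$ therefore differs from $f_j/f_k$ by a factor between $1-\alpha$ and $(1-\alpha)^{-1}$. Let $n=d-1$, and let $\D_n$ be the modular average for $n$ copies. It multiplies $|\mathbf j\rangle\langle\mathbf k|$ by $h(p_{\mathbf j}/p_{\mathbf k})$, where $\mathbf j,\mathbf k$ are strings of length $n$ and $p_{\mathbf j}=p_{j_1}\cdots p_{j_n}$. It commutes with transposition and with conjugation by diagonal matrices. So $\tau^{\otimes n}$ is temporally compatible if and only if $(\D_n\otimes\id)(Z^{\otimes n})\ge0$.

If $\mathbf j$ is a rearrangement of $\mathbf k$, the multiplier equals $1$. Otherwise $\sum_rd^{j_r}\ne\sum_rd^{k_r}$, by uniqueness of base-$d$ expansions, since each letter occurs fewer than $d$ times. In that case the multiplier tends to $0$ with $\epsilon$. Hence $(\D_n\otimes\id)(Z^{\otimes n})$ converges, as $\epsilon\to0$, to a block-diagonal matrix with one block for each class of rearrangements.

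The strings in one class use a set $I$ of at most $d-1$ letters. The corresponding block is a compression of $Z_I^{\otimes n}$, where $Z_I$ is the compression of $Z$ to $\mathrm{span}\{|j\rangle:j\in I\}\otimes\C^d$. We have $Z_I\ge1-\alpha(d-1)>0$. The limit is therefore positive definite, and so is $(\D_n\otimes\id)(Z^{\otimes n})$ for all sufficiently small $\epsilon$.
\end{proof}

In dimensions $2\times2$ and $2\times3$, PPT is equivalent to separability~\cite{HHH96}. Part (b) then gives a converse to the theorem of Ref.~\cite{SP25} on separable states.

\begin{corollary}
A state $\tau$ in $\matr_2\otimes\matr_2$ or $\matr_2\otimes\matr_3$ is separable if and only if $\tau\otimes\tau$ is temporally compatible.
\end{corollary}

In particular, each of the entangled but temporally compatible two-qubit states of Ref.~\cite{Song24} loses its causal explanation when a second copy is supplied.

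\subsection{The vacuum admits no causal explanation}

Vacuum states of quantum fields are entangled~\cite{HC00}, and not PPT~\cite{VW05}, between arbitrarily distant regions. Theorem~\ref{thm:converse} therefore excludes a causal explanation of sufficiently many copies. It says nothing about one copy, whose correlations at large distances are very weak. We now show that one copy is enough.

\begin{theorem}
\label{thm:RS}
Let $\A$ and $\B$ be commuting von Neumann algebras on a Hilbert space $\mathcal K$, and let $\xi\in\mathcal K$ be a unit vector with $\B\xi$ dense. Then $\omega(A\otimes B)=\langle\xi,AB\xi\rangle$ is temporally compatible with order $\A\to\B$ if and only if $\A$ is commutative.
\end{theorem}

The density assumption makes $\xi$ separating for $\A$, so $\varphi$ is faithful. Our use of density to pass from one state to an operator inequality follows Refs.~\cite{HC00,VW05}. The additional ingredient is that the modular average of a noncommutative algebra always violates the reversed Schwarz inequality.

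\begin{lemma}
\label{lem:schwarz}
If $\D(A^\dag A)\ge\D(A)\D(A)^\dag$ for all $A\in\A$, then $\A$ is commutative.
\end{lemma}

\begin{proof}
Apply $\varphi$, and use~\eqref{eq:TT} and~\eqref{eq:D}, to get
\[
\|A\Omega\|^2\ge\|\D(A)^\dag\Omega\|^2=\big\|\Delta^{1/2}h(\Delta)A\Omega\big\|^2=\Big\|\frac{2\Delta}{1+\Delta}A\Omega\Big\|^2 .
\]
The vectors $A\Omega$ are dense, so $2\Delta(1+\Delta)^{-1}\le1$, which means $\Delta\le1$. Since $J\Delta J=\Delta^{-1}$, it follows that $\Delta=1$ and $\D=\id$. The hypothesis, applied to $A$ and to $A^\dag$, now says that every element of $\A$ is normal. Taking $A=H+\ii K$ with $H,K$ hermitian gives $HK=KH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
If $\A$ is commutative, the element~\eqref{eq:test} equals $X^\dag X$ with $X=\sum_lA_l^\dag\otimes B_l$. So $\omega$ is PPT, and Theorem~\ref{thm:criterion} applies.

Conversely, let $\omega$ be temporally compatible. Replace each $B_k$ by $B_kB$ in~\eqref{eq:criterion}. Since the vectors $B\xi$ are dense, we obtain the operator inequality
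\begin{equation}
\label{eq:opineq}
\sum_{k,l}\D(A_l^\dag A_k)\,B_k^\dag B_l\ge0\qquad\text{on }\mathcal K .
\end{equation}
Fix $A\in\A$ and put $R=\D(A^\dag A)-\D(A)\D(A)^\dag$. By Lemma~\ref{lem:schwarz}, it suffices to show that $R\ge0$.

Let $V\in\B$ be a partial isometry with $V^2=0$, and set $E=VV^\dag$. In~\eqref{eq:opineq}, choose $(A_1,A_2)=(1,A)$ and $(B_1,B_2)=(E,V)$, so that $B_lB_k^\dag=\delta_{kl}E$. For $\zeta\in\mathcal K$, the expectation value of~\eqref{eq:opineq} in the vector $-B_1^\dag\D(A)^\dag\zeta+B_2^\dag\zeta$ is $\langle E\zeta,RE\zeta\rangle$. Hence $RE\ge0$. As $E$ commutes with $R$, the negative part $R_-$ satisfies $R_-E=0$. It follows that $R_-Q=0$, where $Q\in\B$ is the supremum of all such projections $E$.

The family of these projections is invariant under conjugation by unitaries of $\B$, so $Q$ is central in $\B$. The algebra $\B(1-Q)$ is commutative. Otherwise it would contain a projection $P$ and an element $B$ with $PB(1-P)\ne0$. The polar decomposition of this operator would supply a nonzero $V$ as above with $VV^\dag\le1-Q$, contradicting the definition of $Q$.

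On $(1-Q)\mathcal K$, the commutative algebra $\B(1-Q)$ has the cyclic vector $(1-Q)\xi$, so it equals its own commutant. Therefore $\A(1-Q)$ is commutative as well, and
\[
R(1-Q)=\big(\D(A^\dag A)-\D(A)^\dag\D(A)\big)(1-Q)\ge0
\]
by the Schwarz inequality for the channel $\D$. Thus $R_-(1-Q)=0$, and so $R_-=0$.
\end{proof}

Consider a Haag--Kastler net of local von Neumann algebras on Minkowski space, in a vacuum representation that satisfies the spectrum condition and weak additivity. The Reeh--Schlieder theorem states that the vacuum, and every nonzero vector of bounded energy, is cyclic for the algebra of every nonempty open region~\cite{RS61,Haag96}. Theorem~\ref{thm:RS} then applies to both orders.

\begin{corollary}
In such a theory, take two spacelike separated nonempty open regions whose local algebras are noncommutative. The restriction to these algebras of the vacuum, or of any vector state of bounded energy, is temporally compatible with neither order.
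\end{corollary}

The hypothetical channel here is arbitrary, and it is not required to respect relativistic causality. The correlations alone rule it out.

\subsection{Temporal compatibility allows little distillable entanglement}

We return to a single copy of a finite-dimensional state. Let $E_D(\tau)$ be the \define{distillable entanglement}, the optimal asymptotic number of ebits per copy obtainable by local operations and classical communication. It vanishes on PPT states, and it can be as large as $\log d$ in local dimension $d$. The \define{varentropy} of $\rho=\sum_jp_j|j\rangle\langle j|$ is the variance $V(\rho)$ of the random variable that takes the value $-\ln p_j$ with probability $p_j$.

\begin{theorem}
\label{thm:entanglement}
\begin{enumerate}
\item[(a)] If $\tau\in\matr_d\otimes\matr_{d'}$ is temporally compatible and $\rho$ is Alice's marginal, then
\begin{equation}
\label{eq:upper}
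E_D(\tau)\le\log\Big(\frac e2\sqrt{V(\rho)+\frac{\pi^2}{8}}\,\Big)\le\log\Big(\frac e4(\ln d+4)\Big).
\end{equation}
\item[(b)] For every $d\ge10^{12}$, some state $\tau\in\matr_d\otimes\matr_d$ is temporally compatible with both orders and has
\begin{equation}
E_D(\tau)\ge\log\Big\lfloor\frac14\log_{10}d\Big\rfloor-3 .
\end{equation}
\end{enumerate}
Hence the largest distillable entanglement of a temporally compatible state in $\matr_d\otimes\matr_d$ is $\log\log d+O(1)$, whether one order or both are required.
\end{theorem}

We use two known bounds. Write $S$ for the von Neumann entropy and $D(\cdot\|\cdot)$ for the relative entropy. Rains~\cite{Rains99} proved that $E_D(\tau)\le D(\tau\|\eta)$ for every PPT state $\eta$. The hashing inequality~\cite{DW05} states that $E_D(\tau)\ge S(\Tr_\A\tau)-S(\tau)$. For (a), we bound the entanglement removed by dephasing by the entropy it creates, as in Ref.~\cite{HHHO05}. The next lemma estimates that entropy.

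\begin{lemma}
\label{lem:entropy}
Let $\tau\in\matr_d\otimes\matr_{d'}$ be a state with marginal $\rho>0$, and let $\bar\tau=(\D\otimes\id)(\tau)$. Then
\[
S(\bar\tau)-S(\tau)\le\log(e\nu),\qquad\text{where }\nu=\tfrac12\sqrt{V(\rho)+\pi^2/8}.
\]
\end{lemma}

\begin{proof}
Put $g(t)=\sqrt{\sech(\pi t)}$ and $g_j(t)=p_j^{\ii t}g(t)$. These are unit vectors in $L^2(\mathbb R)$, and~\eqref{eq:fourier} shows that $|j\rangle\mapsto|j\rangle\otimes g_j$ is an isometric dilation of $\D$. Applied to $\tau$, it yields a state of entropy $S(\tau)$ whose marginals are $\bar\tau$ and $\gamma=\sum_jp_j|g_j\rangle\langle g_j|$. The Araki--Lieb inequality~\cite{AL70} gives $S(\bar\tau)-S(\tau)\le S(\gamma)$.

Regard $\gamma$ as the state of a particle on a line, with position $\hat t$ and momentum $\hat k=-\ii\,d/dt$. The position has mean $0$ and variance $\int t^2d\mu=\frac14$. In the state $g_j$, the momentum has mean $\ln p_j$ and variance
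\[
\|g'\|^2=\frac{\pi^2}{4}\int\tanh^2(\pi t)\sech(\pi t)\,dt=\frac{\pi^2}{8}.
\]
In the state $\gamma$, it therefore has some mean $\bar k$ and variance $V(\rho)+\pi^2/8=4\nu^2$. The oscillator Hamiltonian
\[
K=\tfrac12\Big(4\nu\,\hat t^{\,2}+\frac{(\hat k-\bar k)^2}{4\nu}\Big)
\]
has simple eigenvalues $\frac12,\frac32,\dots$ and satisfies $\Tr[\gamma K]=\nu$. By the Gibbs variational principle, for every $\beta>0$,
\[
S(\gamma)\ln2\le\beta\nu+\ln\Tr e^{-\beta K}=\beta\nu-\ln\big(2\sinh(\beta/2)\big)\le\beta\nu-\ln\beta .
\]
The choice $\beta=1/\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entanglement}(a)]
By Appendix~\ref{app:nonfaithful}, we may assume $\rho>0$. The state $\bar\tau$ is PPT by Theorem~\ref{thm:criterion}. It is the $\mu$-average of the states $\tau_t=(\rho^{\ii t}\otimes1)\tau(\rho^{-\ii t}\otimes1)$, each of which has the same entropy and distillable entanglement as $\tau$. Rains' bound gives
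\[
E_D(\tau)\le\int D(\tau_t\|\bar\tau)\,d\mu(t)=S(\bar\tau)-S(\tau),
\]
and the first inequality in~\eqref{eq:upper} follows from Lemma~\ref{lem:entropy}.

For the second inequality we bound the varentropy directly (a sharper bound appears in Ref.~\cite{RW15}). Let $X\ge0$ be the random variable defining $V(\rho)$, and put $c=\frac12\ln d$ and $Y=\max(X-\ln d,0)$. The event $Y>s$ consists of at most $d$ outcomes, each of probability below $e^{-s}/d$. Thus $\mathbb P(Y>s)\le e^{-s}$, which gives $\mathbb E[Y]\le1$ and $\mathbb E[Y^2]\le2$. Since $|X-c|\le c+Y$, we obtain $V(\rho)\le c^2+2c+2$. Therefore $V(\rho)+\pi^2/8\le(c+2)^2$.
\end{proof}

For (b), the idea is to spread the eigenvalues of the marginals over many scales, using classical information held by the other party. Dephasing then destroys the entanglement, while classical communication still recovers it.

Fix $L\ge3$. For $s\in\Z_L$, let $\|s\|$ be its cyclic distance from $0$, and put $w_s=2^{-\|s\|}/z$, where $z=\sum_s2^{-\|s\|}\in[2,3]$. Define a state on $\C^L\otimes\C^L$ by
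\begin{equation}
\chi=\sum_{s\in\Z_L}w_s|\Phi_s\rangle\langle\Phi_s|,\qquad|\Phi_s\rangle=\frac1{\sqrt L}\sum_{j=0}^{L-1}|j,\,j+s\rangle ,
\end{equation}
with addition modulo $L$. This state is symmetric under exchange of the parties, and its marginals are maximally mixed.

\begin{lemma}
\label{lem:seed}
We have $E_D(\chi)\ge\log L-3$. Moreover, let $\bar\chi$ be obtained from $\chi$ by multiplying $|j\rangle\langle k|$ on the first factor by $h(100^{j-k})$, for $0\le j,k<L$. Then $\bar\chi$ is PPT.
\end{lemma}

\begin{proof}
The vectors $\Phi_s$ are orthonormal, and $\sum_s\|s\|2^{-\|s\|}\le4$. Hence $S(\chi)\le\log z+4/z$. This function of $z$ is convex on $[2,3]$ and at most $3$ at both endpoints. The hashing inequality gives the first claim.

The partial transpose of $\bar\chi$ is
\[
\frac1L\sum_{u\in\Z_L}\sum_{j,k=0}^{L-1}M^{(u)}_{kj}\,|k,u-k\rangle\langle j,u-j|,\qquad M^{(u)}_{kj}=w_{u-j-k}\,h(100^{j-k}).
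\]
It suffices to show that each real symmetric matrix $M^{(u)}$ is positive. The triangle inequality for $\|\cdot\|$ shows that $w_{u-j-k}$ is at most $2^{|j-k|}$ times each of $w_{u-2j}$ and $w_{u-2k}$. Also $h(100^{j-k})\le2\cdot10^{-|j-k|}$. For $j\neq k$, therefore,
\[
0\le\frac{M^{(u)}_{kj}}{\sqrt{M^{(u)}_{kk}M^{(u)}_{jj}}}\le2\cdot5^{-|j-k|}.
\]
After $M^{(u)}$ is rescaled to have unit diagonal, the off-diagonal entries in any row sum to at most $4\sum_{r\ge1}5^{-r}=1$. Diagonal dominance gives $M^{(u)}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entanglement}(b)]
Put $L=\lfloor\frac14\log_{10}d\rfloor\ge3$ and $N=100^{L-1}$. Let $\mathcal H$ have the orthonormal basis $|j;a\rangle$, with $0\le j<L$ and $a\in\Z_{100^j}$. For $x\in\Z_N$, define an isometry $U_x:\C^L\to\mathcal H$ by
\[
U_x|j\rangle=|j;\,x\bmod100^j\rangle .
\]
Consider the state
\begin{equation}
\label{eq:hidden}
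\tau=\frac1{N^2}\sum_{x,y\in\Z_N}(U_x\otimes U_y)\,\chi\,(U_x\otimes U_y)^\dag\otimes|y\rangle\langle y|\otimes|x\rangle\langle x| .
\end{equation}
Alice holds the first copy of $\mathcal H$ and the register containing $y$. Bob holds the second copy and the register containing $x$. Each party has dimension $N\dim\mathcal H<10^{4L}\le d$. By Appendix~\ref{app:nonfaithful}, embedding the local systems into $\C^d$ preserves temporal compatibility.

The parties can announce $x$ and $y$ and undo the isometries, which leaves them with $\chi$. Hence $E_D(\tau)\ge\log L-3$.

Alice's marginal is diagonal in the basis $|j;a\rangle\otimes|y\rangle$, with eigenvalues $(LN\,100^j)^{-1}$. It follows from~\eqref{eq:Dfinite} that $(\D\otimes\id)(\tau)$ is given by~\eqref{eq:hidden} with $\bar\chi$ in place of $\chi$. This state is obtained from the PPT state $\bar\chi$ by local isometries and shared randomness, so it is PPT. Theorem~\ref{thm:criterion} shows that $\tau$ is temporally compatible with order $\A\to\B$. The other order follows because $\tau$ is symmetric under exchange of the parties.
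\end{proof}

\begin{remark}
Varentropy and distillable entanglement both scale linearly with the number of copies. If $\tau^{\otimes n}$ is temporally compatible, \eqref{eq:upper} therefore gives $nE_D(\tau)\le\log\big(\frac e2\sqrt{nV(\rho)+\pi^2/8}\,\big)$. For a highly distillable state, this excludes a causal explanation with far fewer than the $d$ copies that are needed in the worst case.
\end{remark}

\section{Discussion}
\label{sec:discussion}

The PPT condition was known to be sufficient for a causal explanation of a finite-dimensional state. We have shown that, for arbitrary quantum systems, it is necessary and sufficient for a causal explanation of every number of copies. The gap between the two notions at the level of one copy is caused by a single random modular time. Because this time is shared among the copies, it cannot hide a negative partial transpose from all of them. The entropy it creates is at most $\log\log d+O(1)$, which limits the entanglement it can conceal. For states with the Reeh--Schlieder property, the gap disappears altogether.

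Like those of Ref.~\cite{SP25}, these conclusions concern expectation values of products of light-touch observables, L\"uders instruments, and a channel whose environment is initially uncorrelated with the input. We close with four questions. (1) Our proof of Theorem~\ref{thm:RS} gives no rate. How does the violation of~\eqref{eq:criterion} by the vacuum decay with distance? (2) PPT states satisfy the CHSH inequality~\cite{VW05}. Do all temporally compatible states? (3) Does the largest distillable entanglement in Theorem~\ref{thm:entanglement}, minus $\log\log d$, converge as $d\to\infty$? (4) Which other families of instruments lead to the same class of states when all tensor powers are considered?

\appendix

\section{Marginals that are not faithful}
\label{app:nonfaithful}

Let $P\in\A$ be the support projection of $\varphi$, and let $\omega_P$ be the restriction of $\omega$ to $P\A P\odot\B$. Its first marginal is faithful. The support of $\varphi^{\otimes n}$ is $P^{\otimes n}$, so this restriction commutes with taking tensor powers.

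\begin{lemma}
The state $\omega$ is temporally compatible if and only if $\omega_P$ is. It is PPT if and only if $\omega_P$ is.
\end{lemma}

\begin{proof}
Since $\pi_\A(P)\xi=\xi$, we have $\omega(A\otimes B)=\omega(PAP\otimes B)$ and $\varphi(A)=\varphi(PAP)$.

If a channel $\E$ satisfies~\eqref{eq:compat} for $\omega$, then $P\E(\cdot)P$ satisfies it for $\omega_P$, because $P\{A,\E(B)\}P=\{A,P\E(B)P\}$ for $A\in P\A P$. Conversely, given a channel $\E_P$ for $\omega_P$, define the channel
\[
\E(B)=\E_P(B)+\psi(B)(1-P).
\]
Then $P\{A,\E(B)\}P=\{PAP,\E_P(B)\}$ for all $A\in\A$, so~\eqref{eq:compat} holds for $\omega$.

Every test for $\omega_P$ is a test for $\omega$. In the other direction, the matrix $[PA_l^\dag A_kP]_{l,k}$ is positive over $P\A P$, so it is a finite sum of matrices $[C_l^\dag C_k]_{l,k}$ with $C_k\in P\A P$. Thus $(P\otimes1)W(P\otimes1)$ is a test for $\omega_P$ whenever $W$ is a test for $\omega$, and the two have the same expectation value.
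\end{proof}

In particular, embedding Alice's Hilbert space isometrically in a larger one preserves temporal compatibility. The same holds for Bob's, since $\E$ can be precomposed with the compression to the original subspace.

\end{document}
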